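# Equivariant deformations of stable curves via principal parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maugeais described the space of first-order equivariant deformations of a stable curve with a wild group action. We give a short proof of this description. A deformation is represented by a derivation $\mathcal O\to K/\mathcal O$ modulo rational vector fields. Such a derivation is a finite sum of independent local terms, so no patching is needed. The theorem then follows from Hilbert 90 and one identity at a node.

## 1. Statements

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, let $C$ be a stable curve over $k$, and let $G$ be a finite group acting on $C$. Elements of $G$ may act trivially on components and may exchange the branches of a node. The first-order equivariant deformations form the space
$$E=\operatorname{Ext}^1_G(\Omega_C,\mathcal O_C).$$
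Localising at the nodes $n$ gives the *thickening map*
$$\mathrm{ep}:E\to\Big(\bigoplus_n N_n\Big)^G,\qquad N_n=\operatorname{Ext}^1(\Omega_{C,n},\mathcal O_{C,n})\cong k .$$
The main result of Maugeais [M] computes $E$ through the image and kernel of $\mathrm{ep}$. It is stated below as Theorems 1 and 2. Theorem 3 and Corollary 4 make it numerically explicit.

### Notation

Let $\varphi:Y\to C$ be the normalisation, $S\subset Y$ the reduced divisor over the nodes, $\Theta$ the tangent sheaf of $Y$, and $L=\Theta(-S)$. Every quotient map is denoted by $\pi$.

Choose representatives $C_\beta$ of the $G$-orbits of components of $Y$. Let $D_\beta$ be the stabiliser of $C_\beta$, let $T_\beta$ be the subgroup acting trivially on it, and put $G_\beta=D_\beta/T_\beta$. For a closed point $q\in Y$, let $G_q$ be the image of its stabiliser in $\operatorname{Aut}\widehat{\mathcal O}_{Y,q}$. Write $e_q$ for the order of $G_q$ and $d_q$ for its different exponent.

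An action on the formal node $\operatorname{Spec}k[[x,y]]/(xy)$ is *liftable* if it extends to a nontrivial first-order deformation of the node. It is *unconditionally liftable* if this can be done so that every element acting trivially on a branch also acts trivially on the deformation at the generic point of that branch. These terms apply to a node $n$ of $C$ through the action of its stabiliser $D_n$.

Let $U$ be a set of representatives of the orbits of unconditionally liftable nodes. Let $S_1\subset S$ consist of the points $q$ such that $\varphi(q)$ is liftable and some $\sigma$ acting trivially on the branch at $q$ satisfies $\operatorname{ord}_y(\sigma y-y)=2$. Here $y$ is a parameter on the other branch. Put
$$\mathfrak N_\beta=\operatorname{Hom}\big(T_\beta,\,H^0(C_\beta,\Theta(-S+S_1))\big)^{G_\beta}.$$

### The results

**Theorem 1** ([M, Théorème 4.2.9], there for $p$-groups). *There is a canonical exact sequence*
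$$0\to\bigoplus_{n\in U}N_n\to\operatorname{Im}\mathrm{ep}\xrightarrow{\ a\ }\bigoplus_\beta\mathfrak N_\beta .$$

For the kernel, put $\mathcal Q=\mathcal Hom(\Omega_C,\varphi_*\mathcal O_Y/\mathcal O_C)$. We check in §4 that $\mathcal Q=\varphi_*\Theta/\Omega_C^\vee$. Define sheaves on $C/G$ and on $C_\beta/G_\beta$ by
$$\mathfrak F=\ker\big(\pi^G_*\mathcal Q\to R^1\pi^G_*\Omega_C^\vee\big),\qquad 
\mathfrak G_\beta=\operatorname{Im}\big(R^1\pi_*^{G_\beta}\Theta\to R^1\pi_*^{G_\beta}(\Theta/L)\big).$$
Sheaves are restricted to $C_\beta$ before applying $\pi_*^{G_\beta}$. The space $H^0(\mathfrak G_\beta)$ is the space $\operatorname{Im}a_\beta$ of [M].

**Theorem 2** ([M, §4.2 and Théorème 4.2.4]). *There are exact sequences*
$$0\to H^1(\pi_*^G\Omega_C^\vee)\to\ker\mathrm{ep}\to H^0(R^1\pi^G_*\Omega_C^\vee)\to0,\tag{A}$$
$$0\to H^0(Y,\Theta)^G\to H^0(\mathfrak F)\to H^1(\pi_*^G\Omega_C^\vee)\to H^1(Y/G,\pi_*^G\Theta)\to0,\tag{B}$$
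$$0\to H^0(\mathfrak F)\to H^0(\mathcal Q)^G\to H^0(R^1\pi^G_*\Omega_C^\vee)\to\bigoplus_\beta H^0(R^1\pi_*^{G_\beta}\Theta)\to\bigoplus_\beta H^0(\mathfrak G_\beta)\to0.\tag{C}$$

For a group acting on $k[[x]]$, write $e$ and $d$ for the order and different exponent of its image in $\operatorname{Aut}k[[x]]$. A $p$-group has *conductor 1* if some element satisfies $\operatorname{ord}_x(\sigma x-x)=2$.

**Theorem 3** ([M, Théorèmes 3.1.5 and 3.2.18]). *Let $p>0$ and let $D$ be a finite $p$-group.*

*(a) If $D$ acts on $k[[x]]$, then $k[[x]]\partial_x$ has a generator of $D$-trace zero if and only if $e\nmid 2d+1$ or $e<|D|$.*

*(b) Let $D$ act on the formal node, preserving the branches. Call a branch constrained if the other branch has conductor 1. If neither branch is constrained, the action is unconditionally liftable. If $D$ is cyclic, the action is*

- *liftable if and only if each constrained branch has $e\nmid 2d+1$ or $e<|D|$;*
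- *unconditionally liftable if and only if each constrained branch has $e\nmid 2d+1$.*

**Corollary 4** (compare [M, Exemple 4.2.11]). *Suppose every $G_q$ is cyclic. Let $g_\beta$ be the genus of $C_\beta/G_\beta$. Put $j_q=1$ for $q\in S$ and $j_q=0$ otherwise. Then*
$$\dim E=\sum_\beta(3g_\beta-3)+\sum_{q\in Y/G}\Big\lfloor\frac{2d_q+j_q}{e_q}\Big\rfloor+|U|+\dim\operatorname{Im}a .$$
*The last term vanishes if, for each $\beta$, either $T_\beta=1$ or $C_\beta$ has genus at least 2.*

### Previous work and what is new

The tame case is due to Tufféry [T]; see also Ekedahl [E]. Wild actions on smooth curves were treated by Bertin–Mézard [BM], Cornelissen–Kato [CK], Kontogeorgis [K] and Köck–Kontogeorgis [KK]. Wild actions on stable curves are studied in [M] and further in [BMa, M2]. The only proof of Theorems 1–3 known to me is the one in [M]. I have not consulted the full texts of [BMa, M2], and all comparisons and numbering refer to [M].

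The new contribution is the proof.

- In [M], Theorem 1 uses a formal patching theorem, explicit lifts of automorphisms to $xy=\varepsilon$, and a construction of $a$ through successive factorisations of sheaf maps. Here $a$ comes from one connecting homomorphism, and patching becomes a direct sum.
- In [M], Theorem 3(a) uses Artin–Schreier normal forms, binomial sums and an induction over ramification jumps. Here it follows from the definition of the different.
- The functional equations for composing lifted automorphisms, used in [M] for Theorem 3(b), are replaced by the identity of Lemma 6.

The argument also extends Theorem 1 from $p$-groups to all finite groups, and Theorem 3(a) from cyclic $p$-groups to all $p$-groups.

Several ideas are borrowed. Principal parts are Weil's repartitions, and for smooth curves they are combined with the normal basis theorem in [K]. The element $w$ below is the first-order form of the classical plumbing $xy=\varepsilon$. The trace and Herbrand computations follow the ideas behind the smooth cyclic formula of [BM]. Sequence (B) is proved as in [M], and the use of inflation–restriction for (C) also comes from there.

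We use textbook group cohomology and ramification theory [S], Riemann–Roch, and two standard facts:

- first-order deformations of a nodal curve or formal node are classified by $\operatorname{Ext}^1(\Omega,\mathcal O)$ [DM, §1];
- there is a spectral sequence $H^i(G,\operatorname{Ext}^j)\Rightarrow\operatorname{Ext}^{i+j}_G$ [G, Ch. V].

No result of [M] is used.

## 2. Deformations as principal parts

In this section $X$ is either $C$ or the formal node, and $G$ is any finite group acting on $X$. In the formal case, differentials are completed and derivations are continuous.

Let $K$ be the sheaf of total fraction rings of $X$. It is a product of fields $K_\eta$ over the generic points $\eta$. Put
$$V=\operatorname{Der}_k(\mathcal O,K)=\bigoplus_\eta V_\eta,\qquad P=\operatorname{Der}_k(\mathcal O,K/\mathcal O).$$
Thus $V$ is the space of rational vector fields. Write $\xi\mapsto\bar\xi$ for the map $V\to P$. The functor $\operatorname{Hom}(-,K)$ is exact, since it takes the duals of the generic stalks. Applying $\operatorname{Hom}(\Omega,-)$ to $0\to\mathcal O\to K\to K/\mathcal O\to0$ therefore gives an exact sequence of $G$-modules
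$$0\to\operatorname{Hom}(\Omega,\mathcal O)\to V\to P\to\operatorname{Ext}^1(\Omega,\mathcal O)\to0.\tag{1}$$

The deformation given by $\delta\in P$ is obtained by pulling back $K\to K/\mathcal O$ along $\delta$. It is the subring
$$\mathcal O_\delta=\{f+\varepsilon g:\ f\in\mathcal O,\ g\in K,\ g\equiv\delta(f)\bmod\mathcal O\}\subset K[\varepsilon],\qquad\varepsilon^2=0 .$$
Its stalk at $\eta$ is $K_\eta[\varepsilon]$. So a lift of the $G$-action to $\mathcal O_\delta$ extends to $K[\varepsilon]$. There it has the form $\sigma\mapsto(1-\varepsilon c(\sigma))\sigma$ with $c(\sigma)\in V$, and the group law says that $c$ is a cocycle. Since $(1-\varepsilon\xi)\sigma\mathcal O_\delta=\mathcal O_{\sigma\delta-\bar\xi}$, the lifts of the action to $\mathcal O_\delta$ correspond exactly to the cocycles $c:G\to V$ with
$$\sigma\delta-\delta=\overline{c(\sigma)}\qquad(\sigma\in G).\tag{2}$$

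Define $D_\eta,T_\eta,G_\eta$ as for components. An element $\sigma\in T_\eta$ acts trivially on the deformation at $\eta$ if and only if $c(\sigma)_\eta=0$.

**Lemma 5.** *We have $H^1(G_\eta,V_\eta)=0$. With $\eta$ running over orbit representatives, restriction gives an injection*
$$H^1(G,V)\hookrightarrow\bigoplus_\eta\operatorname{Hom}(T_\eta,V_\eta)^{G_\eta}.$$

*Proof.* A nonzero vector field on $K_\eta^{G_\eta}$ extends to an invariant one on $K_\eta$. Hence $V_\eta\cong K_\eta$ as a $G_\eta$-module, and the first claim is additive Hilbert 90. Shapiro's lemma gives $H^1(G,V)=\bigoplus_\eta H^1(D_\eta,V_\eta)$. Now apply inflation–restriction to $T_\eta\subset D_\eta$. ∎

### The node

The ring $R=k[[x,y]]/(xy)$ sits in $K=k((x))\times k((y))$ as the pairs of power series with equal constant terms. A vector field $f\partial_x+g\partial_y$ sends $x$ to $(f,0)$ and $y$ to $(0,g)$. Hence
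$$\operatorname{Hom}(\Omega,R)=xk[[x]]\partial_x\oplus yk[[y]]\partial_y.\tag{3}$$

The module $\Omega$ has generators $dx,dy$ and the single relation $y\,dx+x\,dy=0$, so $\operatorname{Ext}^1(\Omega,R)=R/(x,y)=k$. Define $w\in P$ by
$$w(x)=(0,1/y),\qquad w(y)=(1/x,0).$$
This respects the relation because $y\cdot(0,1/y)+x\cdot(1/x,0)=1\in R$. It does not come from $V$, because $w(x)$ has a pole on the $y$-branch. By (1), every $\delta\in P$ can be written
$$\delta=\lambda(\delta)\,w+\bar\xi,\qquad\lambda(\delta)\in k,\ \xi\in V.$$
The scalar $\lambda(\delta)$ gives the class of $\delta$ in $\operatorname{Ext}^1(\Omega,R)$.

**Lemma 6.** *If $\sigma x=sx(1+ux+\cdots)$ and $\sigma y=ty(1+vy+\cdots)$, then*
$$st\cdot\sigma w=w+\overline{v\partial_x+u\partial_y}.$$

*Proof.* Evaluate both sides on $\sigma x$, working modulo $R$. The left side gives
$$st\,\sigma(w(x))=(0,st/\sigma y)\equiv(0,s/y-sv).$$
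By the chain rule, the right side gives $(0,s/y)+(sv,0)$. The difference is $(sv,sv)\in R$. The same computation applies to $\sigma y$, and $d\sigma x,d\sigma y$ generate $\Omega$. ∎

**Lemma 7.** *An action of $G$ on the formal node is unconditionally liftable if and only if $\lambda(P^G)\ne0$.*

*Proof.* If $\delta$ is invariant and $\lambda(\delta)\neq0$, take $c=0$ in (2). Conversely, let $(\delta,c)$ be an unconditional lift. By Lemma 5, $c(\sigma)=\sigma\xi-\xi$ for some $\xi\in V$. Then $\delta-\bar\xi$ is invariant, and $\lambda(\delta-\bar\xi)=\lambda(\delta)\neq0$. ∎

## 3. Proof of Theorem 1

Now let $X=C$. Stalks at closed points are completed, and $V_q=k((x))\partial_x$ for a parameter $x$ at $q\in Y$.

By (3), $\Omega_C^\vee=\varphi_*L$. Stability says that $L$ has negative degree on each component of $Y$, so $H^0(Y,L)=0$. Thus $V\subset P$ by (1), and the spectral sequence gives
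$$E=\operatorname{Ext}^1(\Omega_C,\mathcal O_C)^G=(P/V)^G.$$
The sheaf $K/\mathcal O$ is the direct sum of its stalks at closed points, and these are unchanged by completion. Therefore
$$P=\bigoplus_{q\in Y\setminus S}V_q/\Theta_q\ \oplus\ \bigoplus_nP_n,\tag{4}$$
where $P_n$ is the module $P$ of the formal node at $n$.

So an element of $E$ is the class of some $\delta\in P$ with $c(\sigma):=\sigma\delta-\delta\in V$ for all $\sigma$. Its thickening is $\mathrm{ep}[\delta]=(\lambda(\delta_n))_n$. Let $\rho$ be the connecting homomorphism followed by the injection of Lemma 5:
$$\rho:E\to H^1(G,V)\hookrightarrow\bigoplus_\beta\operatorname{Hom}(T_\beta,V_\beta)^{G_\beta},\qquad[\delta]\mapsto\big(\sigma\mapsto c(\sigma)_\beta\big)_\beta .$$
By the long exact cohomology sequence,
$$\ker\rho=P^G/V^G.\tag{5}$$

Fix $\sigma\in T_\beta$. We examine the rational vector field $c(\sigma)_\beta$ at a point $q\in C_\beta$.

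If $q\notin S$, then $\sigma$ acts trivially on $V_q/\Theta_q$, so $c(\sigma)_\beta$ is regular at $q$.

Otherwise $q$ is the $x$-branch of a node $n$, and $\sigma$ preserves both branches and fixes $x$. Write $\delta_n=\lambda w+\bar\xi$. The $x$-component of $\sigma\xi-\xi$ is zero. Hence $c(\sigma)_\beta\in L_q$ if $\lambda=0$.

Suppose $\lambda\ne0$. Then $n$ is liftable by (2). In Lemma 6 we have $s=1$, so the coefficient of $w$ in $\sigma\delta_n-\delta_n$ is $\lambda(t^{-1}-1)$. This must vanish, so $t=1$. Lemma 6 now gives
$$c(\sigma)_\beta\equiv\lambda v\,\partial_x\pmod{L_q},$$
and $v\neq0$ implies $q\in S_1$.

We have shown that $c(\sigma)_\beta\in H^0(C_\beta,\Theta(-S+S_1))$. So $\rho$ takes values in $\bigoplus_\beta\mathfrak N_\beta$. We have also shown that $\mathrm{ep}[\delta]=0$ implies $c(\sigma)_\beta\in H^0(C_\beta,L)=0$. Hence
$$\rho=a\circ\mathrm{ep}$$
for a unique linear map $a:\operatorname{Im}\mathrm{ep}\to\bigoplus_\beta\mathfrak N_\beta$. Finally (5), (4) and Lemma 7 give
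$$\ker a=\mathrm{ep}(\ker\rho)=\bigoplus_{n\bmod G}\lambda\big(P_n^{D_n}\big)=\bigoplus_{n\in U}N_n.\qquad∎$$

By §2, $a$ records how $T_\beta$ acts on the deformation at the generic point of $C_\beta$. Up to sign, it is therefore the map of [M].

## 4. Proof of Theorem 2

Applying $\mathcal Hom(\Omega_C,-)$ to $\mathcal O_C\subset\varphi_*\mathcal O_Y$ embeds $\varphi_*(\Theta/L)$ in $\mathcal Q$. Both sheaves have length 2 at each node and vanish elsewhere, so they are equal. Since $Y/G\to C/G$ is finite, we may compute everything on $Y/G$ from the sequence $0\to L\to\Theta\to\Theta/L\to0$.

On $C_\beta/G_\beta$, Shapiro's lemma and inflation–restriction give an exact sequence
$$0\to R^1\pi_*^{G_\beta}L\to R^1\pi^G_*L\to\operatorname{Hom}\big(T_\beta,\pi_*(L|_{C_\beta})\big).$$
The last sheaf has no nonzero global sections, because $H^0(C_\beta,L)=0$.

For any equivariant coherent sheaf $M$ on $C_\beta$, the sheaf $R^1\pi_*^{G_\beta}M$ has finite support by Hilbert 90. Its stalks are $H^1(G_q,M_q)$, by flatness of completion and Shapiro's lemma. Hence
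$$H^0(R^1\pi_*^GL)=\bigoplus_{q\in Y/G}H^1(G_q,L_q).\tag{6}$$

**Sequence (A).** Since $\ker\mathrm{ep}\subset\ker\rho$, equations (4) and (5) give
$$\ker\mathrm{ep}=\Big(\bigoplus_{q\in Y/G}(V_q/L_q)^{G_q}\Big)\Big/V^G.$$
Hilbert 90 gives exact sequences
$$0\to V_q^{G_q}/L_q^{G_q}\to(V_q/L_q)^{G_q}\to H^1(G_q,L_q)\to0.$$
The left terms add up to the space of principal parts of the line bundle $\pi^G_*L$, whose space of rational sections is $V^G$. The quotient of the first space by the second is $H^1(\pi^G_*L)$. Together with (6), this proves (A).

**Sequence (B).** Take cohomology of $0\to\pi_*^GL\to\pi^G_*\Theta\to\mathfrak F\to0$. Here $H^0(\pi_*^GL)=0$, and $H^1(\mathfrak F)=0$ because $\mathfrak F$ has finite support.

**Sequence (C).** Sum over $q\in Y/G$ the exact sequences
$$(\Theta/L)_q^{G_q}\to H^1(G_q,L_q)\to H^1(G_q,\Theta_q)\to H^1(G_q,(\Theta/L)_q)$$
and use (6). By definition, the kernel of the first map is $H^0(\mathfrak F)$ and the image of the last is $\bigoplus_\beta H^0(\mathfrak G_\beta)$. ∎

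## 5. Proofs of Theorem 3 and Corollary 4

**Lemma 8.** *Let $\Gamma\subset\operatorname{Aut}_kk[[x]]$ have order $e$, fixed ring $k[[z]]$, and different exponent $d=\operatorname{ord}_x(dz/dx)$. For every integer $j$,*
$$\operatorname{Tr}_\Gamma\big(x^jk[[x]]\partial_x\big)=z^{\lfloor(2d+j)/e\rfloor}k[[z]]\partial_z .$$

*Proof.* The field $\partial_z$ is invariant and $\partial_x=(dz/dx)\partial_z$. So the left side is $I\partial_z$, where $I=\operatorname{Tr}(x^{j+d}k[[x]])$ is a fractional ideal of $k[[z]]$. By the definition of the different [S, III §3], $x^{-d}k[[x]]$ is the largest fractional ideal with trace in $k[[z]]$. Hence $I\subset z^rk[[z]]$ if and only if $j+d-er\ge-d$. ∎

**Proof of Theorem 3(a).** If $e<|D|$, the kernel of the action has order divisible by $p$, so $\operatorname{Tr}_D=0$.

Suppose the action is faithful, and put $A=k[[x]]\partial_x$. Up to a scalar, the generators of $A$ are the elements of $\partial_x+xA$. One of them has trace zero if and only if $\operatorname{Tr}A=\operatorname{Tr}(xA)$. By Lemma 8 this means $\lfloor2d/e\rfloor=\lfloor(2d+1)/e\rfloor$, that is, $e\nmid2d+1$. ∎

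**Proof of Theorem 3(b).** Since $D$ is a $p$-group, $s=t=1$ in Lemma 6, and the coefficients $u,v:D\to k$ are homomorphisms. The $x$-branch is constrained exactly when $v\neq0$, and the $y$-branch exactly when $u\ne0$.

In (2) we may rescale $(\delta,c)$. We may also change $\delta$ by $\bar\xi$ and $c$ by the coboundary of $\xi$. Neither operation affects whether the lift is unconditional, so we may take $\delta=w$. By Lemma 6 and (3), a lift is then a pair of cocycles
$$c_x:D\to k[[x]]\partial_x,\qquad c_y:D\to k[[y]]\partial_y$$
with constant terms $v\partial_x$ and $u\partial_y$ respectively. The lift is unconditional exactly when each cocycle factors through the image $\Gamma$ of $D$ on its branch.

The two branches are independent, and on an unconstrained branch the zero cocycle works. Suppose that $D=\langle\tau\rangle$ and that the $x$-branch is constrained, so $v(\tau)\ne0$. Evaluation at $\tau$ identifies the cocycles of $D$ with the vector fields of $D$-trace zero. It likewise identifies the cocycles of $\Gamma$ with the vector fields of $\Gamma$-trace zero.

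The constant term of a cocycle is a homomorphism, so it need only be checked at $\tau$. After scaling, $c_x$ therefore exists exactly when $k[[x]]\partial_x$ has a generator of trace zero. Part (a), applied to $D$ and to $\Gamma$, gives the two criteria. ∎

**Proof of Corollary 4.** For a cyclic group $\Gamma$ and a $k[\Gamma]$-module $M$, consider the Herbrand difference
$$h(M)=\dim\big(M^\Gamma/\operatorname{Tr}M\big)-\dim H^1(\Gamma,M).$$
It is additive in short exact sequences, and it vanishes on finite-dimensional modules and on induced modules. (See [S, VIII §4], with dimensions in place of orders.) By the normal basis theorem, $L_q$ contains a free $k[[z]][G_q]$-module of finite codimension. So $h(L_q)=0$.

Let $L'\subset\pi^G_*L$ be the subsheaf given on each $C_\beta/G_\beta$ by the image of $\operatorname{Tr}_{G_\beta}$. Its stalks are $\operatorname{Tr}_{G_q}L_q$. By (A), (6) and $h(L_q)=0$,
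$$\dim\ker\mathrm{ep}=-\chi(\pi_*^GL)+\operatorname{length}\big(\pi_*^GL/L'\big)=-\chi(L').$$
By Lemma 8,
$$L'=\Theta_{Y/G}\Big(-\sum_{q\in Y/G}\Big\lfloor\frac{2d_q+j_q}{e_q}\Big\rfloor q\Big).$$
Riemann–Roch gives the first two terms of the formula, and Theorem 1 gives the last two. Finally, $\mathfrak N_\beta=0$ if $T_\beta=1$ or $H^0(C_\beta,\Theta)=0$. ∎

**Remark.** The difference $\lfloor(2d+1)/e\rfloor-\lfloor2d/e\rfloor$ is 1 if $e\mid 2d+1$ and 0 otherwise. So Corollary 4 gives the formula of [M, Exemple 4.2.11] as printed when the action is free on a dense open set. When some $T_\beta\ne1$, that formula needs a small correction. The denominators and moduli should be $e_q$, and the clause "$G_{\mathfrak p}\neq D_{\mathfrak p}$" should be dropped. Read literally, it assigns 0 to a point of $S$ on a component fixed pointwise by $G\ne1$. Such a point can be moved freely and contributes 1.
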